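\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\dd{\,\mathrm d}
\newcommand\ee{\mathrm e}
\newcommand\mbb{\mathbb}
\newcommand\mbf{\mathbf}
\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\newcommand\ms{\mathscr}
\newcommand\msf{\mathsf}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\op{\mathrm{op}}
\newcommand\dom{\mathrm{dom}}

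\begin{document}

\title[Rigidity of Discrete Random Schr\"odinger Operators]
{On the Number Rigidity of Discrete Random Schr\"odinger Operators: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-H_X+V+\xi$ on a graph of polynomial growth, where $H_X$ generates a jump
process, $V$ is a confining potential, and $\xi$ is a random field with exponential
moments. Gaudreau Lamarre, Ghosal, and Liao showed that if $V$ grows fast enough, then
the variance of $\Tr[\ee^{-tH}]$ vanishes as $t\to0$ and the eigenvalues of $H$ are
number rigid. We give a short proof of their theorem in its full generality, including
non-self-adjoint operators, long-range correlations, and the endpoint growth exponents.
The main step is deterministic: by Jensen's inequality, deleting the off-diagonal
entries of $H$ changes $\Tr[\ee^{-tH}]$ by a factor $1+O(t^2)$. What remains is the
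variance of a linear function of the noise.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ms G=(\ms V,\ms E)$ be an infinite connected graph of polynomial growth, such as
$\mbb Z^d$, and fix a vertex $0\in\ms V$. This paper concerns the random operator
\[H=-H_X+V+\xi,\]
which is built from three ingredients:
\begin{enumerate}
\item the generator $H_X$ of a nearest-neighbor jump process $X$, reversible or not;
\item a deterministic function $V$ that tends to infinity away from $0$; and
\item a centered random field $\xi$, whose values may be strongly correlated.
\end{enumerate}
The eigenvalues of $H$ form a point process in $\mbb C$. Gaudreau Lamarre, Ghosal, and
Liao \cite{GGL22} proved that it is {\it number rigid} when $V$ grows fast enough: from
the eigenvalues outside a bounded set, one can almost surely tell how many lie inside.
Our purpose is to give a much shorter proof of this theorem.

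\subsection{Organization}
The rest of the introduction describes the result and compares our argument with earlier
ones. Section \ref{Section: Outline} explains the idea in a special case. Section
\ref{Section: Results} contains the precise statements, Theorems \ref{Theorem: Upper}
and \ref{Theorem: Rigidity}. The first is proved in Section \ref{Section: Upper}, and
the second in Sections \ref{Section: Multiplicity} and \ref{Section: Rigidity}.

\subsection{Outline of Main Results}
Write $\msf d$ for the graph distance.

\begin{theorem}[\cite{GGL22}, Informal Statement]
Let the spheres of radius $n$ in $\ms G$ have $O(n^{d-1})$ vertices, let $X$ have
bounded jump rates, and let $\xi$ have exponential moments. Then the spectrum of $H$ is
number rigid whenever $V(v)\gg\msf d(0,v)^\al$, for an exponent $\al\in[d/2,d]$
determined by the decay of the covariance of $\xi$.
\end{theorem}

The formal version is \cite[Theorems 3.16 and 3.17]{GGL22}. We prove every assertion in
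those two theorems, without using any result of \cite{GGL22}. The shorter route also
gives two small improvements. A hypothesis on the three-point correlations of $\xi$
disappears, and the number of eigenvalues in a set is recovered by a formula,
\eqref{Equation: Recovery}, whose centering term is an explicit sum. We do not revisit
the counterexamples in \cite[Theorem 3.18]{GGL22}.

\subsection{Proof Strategy and Previous Results}

Ghosh and Peres \cite{GP17} showed that rigidity follows if one can find linear
statistics of small variance whose test functions are close to $1$ on a given set; see
also \cite{HS13}. The use of $\Tr[\ee^{-tH}]$ as this statistic, together with the
Feynman-Kac formula, is due to \cite{GGL20,GGL22}. We keep that framework and replace
the three technical parts of \cite{GGL22}.
\begin{enumerate}
\item In \cite[Section 4]{GGL22}, the variance is written as a sum over pairs of
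independent random walks. One must then expand covariances in power series, keep the
ranges of the two walks apart, and control $V$ along their paths. We remove the walk
{\it before} averaging over the noise (Lemma \ref{Lemma: Comparison}). After that, a
first-order Taylor expansion suffices.
\item In \cite[Sections 5 and 6.4]{GGL22}, the multiplicities of $H$ are matched with
those of $\ee^{-tH}$ through finite-volume approximations and the convergence of their
resolvents, semigroups, and spectra. We match the generalized eigenspaces directly, by
linear algebra (Lemma \ref{Lemma: Trace}).
\item In \cite[Section 6]{GGL22}, the norm bound, the strong continuity, and the
generator are treated one at a time. We obtain them together by sorting paths according
to their number of jumps, which produces the Dyson-Phillips series.
\end{enumerate}

The tools are classical. The upper bound in Lemma \ref{Lemma: Comparison} rests on an
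inequality of Golden-Thompson type \cite{Golden,Thompson}, which we prove by Symanzik's
method of applying Jensen's inequality in the time variable (\cite{Symanzik}; see
\cite[Section 9]{SimonFI}). That method needs no symmetry. For symmetric operators on
graphs, such an inequality appears in \cite{GKS}, and G\"uneysu \cite{Guneysu} used it to
compute semiclassical limits of traces. The argument for Lemma \ref{Lemma: Trace} is of a
kind familiar from the theory of compact semigroups. The approximation of the trace by
paths that never jump, followed by a Taylor expansion, is the heuristic of
\cite[Section 2]{GGL22}. What we add is that this approximation holds for every
realization of the noise with relative error $O(t^2)$, and that this accuracy is enough
for the whole theorem.

We know of no other proof of the full result. Djellouli and Gaudreau Lamarre \cite{DG25}
study the point process $\{V(v)+\xi(v)\}_{v\in\ms V}$ as a toy model for the spectrum of
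$H$. Djellouli \cite{Dj26} gives a short pathwise proof, also with an explicit
centering, that a random perturbation $\{r_n+g_n\}$ of a real sequence
$r_n\uparrow\infty$ is rigid if $\sum_{i\leq n}|g_i|=o(r_n)$ almost surely. That
criterion concerns real spectra and does not use cancellations. For
$V(v)=\msf d(0,v)^\de$ on $\mbb Z^d$ and displacements of order one, it asks for $\de>d$,
whereas Theorem \ref{Theorem: Rigidity} covers $\de>d/2$ for independent noise.

\subsection{Future Directions}
Our argument says nothing about \cite[Problem 1.4]{GGL22}, which asks what happens for
slowly growing potentials. In that regime the error bound in Lemma
\ref{Lemma: Comparison} no longer tends to zero. The following question, in the spirit of
\cite{DG25}, therefore calls for another idea.

\begin{problem}
When $\al<d/2$, under what conditions does rigidity pass from the diagonal entries of
$H$ to its eigenvalues?
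\end{problem}

\section{Proof Outline}
\label{Section: Outline}

Suppose for this section that $X$ is the rate-one simple random walk on $\mbb Z^d$ and
that the $\xi(v)$ are i.i.d. The trace of $\ee^{-tH}$ is an integral over closed paths
of duration $t$. A closed path cannot have exactly one jump, and two jumps have
probability $O(t^2)$. Although $V+\xi$ is unbounded, Jensen's inequality turns this
observation into the estimate
\[\Tr[\ee^{-tH}]=\big(1+O(t^2)\big)\sum_v a_t(v)\,\ee^{-t\xi(v)},
\qquad a_t(v)=\ee^{-t(1+V(v))}.\]
Put $\Theta_t=\sum_va_t(v)$. Expanding $\ee^{-t\xi(v)}$ gives, in mean square,
\[\Tr[\ee^{-tH}]=\Theta_t-t\sum_va_t(v)\xi(v)+O(t^2\Theta_t).\]
By independence, the variance of the middle term is also $O(t^2\Theta_t)$. Finally,
$V(v)\gg\msf d(0,v)^{d/2}$ implies $t^2\Theta_t\to0$. Correlations in the noise affect
only the estimate of the middle term.

\section{Main Results}
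\label{Section: Results}

\subsection{Basic Definitions and Notations}
\label{Section: Definitions}

Operators act on complex Hilbert spaces. For an operator $T$ and $\la\in\mbb C$, let
\[F_\la(T):=\bigcup_{k\geq1}\ker(T-\la)^k\qquad\text{and}\qquad
m_a(\la,T):=\dim F_\la(T)\]
be the generalized eigenspace and the algebraic multiplicity. Besides the basic
properties of semigroup generators \cite[Section II.1]{EN}, we use three textbook
theorems.

\begin{enumerate}
\item[(a)] {\it Riesz-Schauder} \cite[Theorems III.6.26 and III.6.29]{Kato}. Every
nonzero spectral value of a compact operator $T$, and every spectral value of an
operator $T$ with compact resolvent, is an isolated eigenvalue $\la$. The space
$F_\la(T)$ is finite-dimensional and is the range of the Riesz projection at $\la$.
\item[(b)] {\it Lidskii} \cite[Chapter 3]{SimonTI}. If $T$ is trace class, then
$\Tr[T]=\sum_{\mu\neq0}m_a(\mu,T)\,\mu$, and this series converges absolutely.
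\item[(c)] {\it Dyson-Phillips} \cite[Theorems III.1.3 and III.1.10]{EN}. Let $D$ be
self-adjoint with $D\geq c$ for some $c\in\mbb R$, and let $A$ be bounded. Then $A-D$,
with domain $\dom(D)$, generates a strongly continuous semigroup with
$\|T_t\|_\op\leq\ee^{t(\|A\|_\op-c)}$. It is given by the norm-convergent series
$T_t=\sum_{n\geq0}T^{(n)}_t$, where, with strong integrals,
\begin{equation}
\label{Equation: Dyson}
T_t^{(0)}=\ee^{-tD},\qquad T_t^{(n+1)}=\int_0^t\ee^{-sD}A\,T^{(n)}_{t-s}\dd s.
\end{equation}
\end{enumerate}

\begin{definition}[Rigidity]
\label{Definition: Rigidity}
Call a Borel set $B\subset\mbb C$ admissible if $\Re z$ is bounded above on $B$. A point
process $\mc X$ on $\mbb C$ is number rigid if, for each admissible $B$, the count
$\mc X(B)$ agrees almost surely with a measurable function of the restriction of $\mc X$
to $\mbb C\setminus B$.
\end{definition}

Bounded Borel sets are admissible, and so are the subsets of half-strips used in
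\cite[Definition 3.3]{GGL22}.

\subsection{Markov Process}

Let $q:\ms V\to(0,\infty)$, and let $\Pi$ be a stochastic matrix on $\ms V$ with
$\Pi(u,v)=0$ unless $\msf d(u,v)=1$. The process $X$ jumps from $u$ to $v$ at rate
$q(u)\Pi(u,v)$. We write $\mbf P^u$ and $\mbf E^u$ for its law and expectation when
$X(0)=u$, and we set $\Pi_t(u,v):=\mbf P^u[X(t)=v]$.

\begin{assumption}[Geometry and Rates]
\label{Assumption: Graph}
We have $\mf q:=\sup_vq(v)<\infty$, and for some $d\geq1$ and $\mf c>0$,
\begin{equation}
\label{Equation: Spheres}
|\{u\in\ms V:\msf d(u,v)=n\}|\leq\mf c\,(n+1)^{d-1},\qquad v\in\ms V,~n\geq0.
\end{equation}
\end{assumption}

Let $N_t$ count the jumps of $X$ up to time $t$. Given the sequence of visited vertices,
the first $n$ holding times have a joint density bounded by $\mf q^n$. Integrating over a
simplex of volume $t^n/n!$ gives
\begin{equation}
\label{Equation: Jumps}
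\mbf P^u[N_t\geq n]\leq(\mf qt)^n/n!.
\end{equation}

\subsection{Feynman-Kac Kernel}

Let $V:\ms V\to\mbb R\cup\{\infty\}$ be deterministic and $\xi:\ms V\to\mbb R$ be
random. Put $W:=V+\xi$ and $\ms Z:=\{v:V(v)=\infty\}$.

\begin{assumption}[Potential and Noise]
\label{Assumption: Noise}
For some $\al>0$,
\begin{equation}
\label{Equation: Growth}
V(v)/\msf d(0,v)^\al\to\infty\qquad\text{as }\msf d(0,v)\to\infty.
\end{equation}
Each $\xi(v)$ is centered, and for some $\mf m>0$ we have
$\mbf E[|\xi(v)|^p]\leq p!\,\mf m^p$ for all $v\in\ms V$ and $p\in\mbb N$.
\end{assumption}

\begin{definition}[Covariance Decay]
The noise has covariance decay of order $\be\geq0$ if, for some $\mf C>0$,
\begin{equation}
\label{Equation: Decay}
\big|\mbf E[\xi(u)\xi(v)]\big|\leq\mf C\,\big(\msf d(u,v)+1\big)^{-\be},
\qquad u,v\in\ms V.
\end{equation}
\end{definition}

By the Cauchy-Schwarz inequality, every noise in Assumption \ref{Assumption: Noise} has
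decay of order $0$. The corresponding definition in \cite{GGL22} also requires a bound on
$\mbf E[\xi(u)\xi(v)\xi(w)]$, which we do not need.

\begin{definition}[Feynman-Kac Kernel]
With $\xi$ held fixed and $\ee^{-\infty}:=0$, let
\begin{equation}
\label{Equation: Kernel}
K_t(u,v):=\mbf E^u\Big[\ee^{-\int_0^tW(X(s))\dd s}\,\mbf 1_{\{X(t)=v\}}\Big],
\qquad\Tr[K_t]:=\sum_{v\in\ms V}K_t(v,v).
\end{equation}
We also define the deterministic quantities
\[a_t(v):=\ee^{-t(q(v)+V(v))},\qquad\Theta_t:=\sum_{v\in\ms V}a_t(v).\]
\end{definition}

The kernel vanishes when $u$ or $v$ lies in $\ms Z$. We let it act on
$\ell^2(\ms V\setminus\ms Z)$, whose elements we extend by zero to $\ms Z$.

\subsection{Main Results: Vanishing Variance and Rigidity}

\begin{theorem}
\label{Theorem: Upper}
Let Assumptions \ref{Assumption: Graph} and \ref{Assumption: Noise} hold, let $\xi$ have
covariance decay of order $\be\geq0$, and suppose that
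\begin{equation}
\label{Equation: Exponent}
\al\begin{cases}
\geq d/2&\text{if }\be>d,\\
>d/2&\text{if }\be=d,\\
\geq d-\be/2&\text{if }0\leq\be<d.
\end{cases}
\end{equation}
Then $\Tr[K_t]-\Theta_t\to0$ in $L^2$ as $t\to0$. In particular,
$\mbf{Var}\big[\Tr[K_t]\big]\to0$.
\end{theorem}

The case $\be=0$ says that $\al\geq d$ suffices for arbitrary correlations.

\begin{theorem}
\label{Theorem: Rigidity}
Under the hypotheses of Theorem \ref{Theorem: Upper}, there is a finite random variable
$\om\leq0$ such that, almost surely:
\begin{enumerate}
\item For all $t>0$, the operator $K_t$ is trace class and
$\|K_t\|_\op\leq\ee^{-\om t}$.
\item The operators $K_t$ form a strongly continuous semigroup on
$\ell^2(\ms V\setminus\ms Z)$.
\item The operator $H:=\lim_{t\to0}(I-K_t)/t$ is closed and densely defined, and it acts
by the matrix
\[H(u,v)=\big(q(u)+V(u)+\xi(u)\big)\mbf 1_{\{u=v\}}-q(u)\Pi(u,v),
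\qquad u,v\notin\ms Z.\]
\item The spectrum of $H$ consists of eigenvalues of finite algebraic multiplicity, has
no accumulation point, and lies in $\{\Re z\geq\om\}$.
\end{enumerate}
The point process $\mc X_H:=\sum_{\la\in\si(H)}m_a(\la,H)\,\de_\la$ is number rigid. More
precisely, there is a deterministic sequence $t_n\to0$ such that, almost surely, for
every admissible $B$,
\begin{equation}
\label{Equation: Recovery}
\mc X_H(B)=\lim_{n\to\infty}
\left(\Theta_{t_n}-\int_{\mbb C\setminus B}\ee^{-t_nz}\dd\mc X_H(z)\right).
\end{equation}
\end{theorem}

All matrices here are real, so (1)--(3) hold on the real $\ell^2$ space as well.

\section{Proof of Theorem \ref{Theorem: Upper}}
\label{Section: Upper}

\subsection{Step 1. Removing the Walk}

The paths with no jump contribute
\[S_t:=\sum_{v\in\ms V}\ee^{-t(q(v)+W(v))}=\sum_{v\in\ms V}a_t(v)\,\ee^{-t\xi(v)}
\in[0,\infty]\]
to the trace. All other paths contribute very little.

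\begin{lemma}
\label{Lemma: Comparison}
For every $t>0$ and every realization of $\xi$,
\[S_t\leq\Tr[K_t]\leq\big(1+\tfrac12\mf q^2t^2\ee^{\mf qt}\big)\,S_t.\]
\end{lemma}

\begin{proof}
For the lower bound, restrict \eqref{Equation: Kernel} to $\{N_t=0\}$. For the upper
bound, Jensen's inequality gives
$\ee^{-\int_0^tW(X(s))\dd s}\leq\frac1t\int_0^t\ee^{-tW(X(s))}\dd s$. By the Markov
property at time $s$,
\begin{equation}
\label{Equation: Jensen}
K_t(u,v)\leq\frac1t\int_0^t\sum_{w\in\ms V}
\Pi_s(u,w)\,\ee^{-tW(w)}\,\Pi_{t-s}(w,v)\dd s.
\end{equation}
Set $u=v$ and sum over $v$. All terms are nonnegative and
$\sum_v\Pi_{t-s}(w,v)\Pi_s(v,w)=\Pi_t(w,w)$, so
\[\Tr[K_t]\leq\sum_{w\in\ms V}\Pi_t(w,w)\,\ee^{-tW(w)}.\]
A path from $w$ to $w$ has either no jump or at least two. Hence, by
\eqref{Equation: Jumps},
\[\Pi_t(w,w)\leq\ee^{-tq(w)}+\tfrac12\mf q^2t^2
\leq\big(1+\tfrac12\mf q^2t^2\ee^{\mf qt}\big)\,\ee^{-tq(w)}.\qedhere\]
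\end{proof}

\subsection{Step 2. Linearizing the Noise}

We first bound $\Theta_t$. By \eqref{Equation: Growth}, we have $V\geq-b$ for some
$b\geq0$, and the set $\{V\leq x\}$ lies in a ball around $0$ of radius $o(x^{1/\al})$
as $x\to\infty$. By \eqref{Equation: Spheres}, for each $\eps>0$ there is thus a
$C_\eps$ with $|\{V\leq x\}|\leq\eps\max\{x,0\}^{d/\al}+C_\eps$ for all $x$. Therefore
\[\Theta_t\leq\sum_{v\in\ms V}\ee^{-tV(v)}
=\int_{-b}^\infty t\ee^{-tx}\,|\{V\leq x\}|\dd x
\leq\eps\,\Gamma(1+d/\al)\,t^{-d/\al}+C_\eps\ee^{bt}.\]
So $\Theta_t$ is finite, and
\begin{equation}
\label{Equation: Theta}
\Theta_t=o(t^{-d/\al})\qquad\text{as }t\to0.
\end{equation}

Next, the moment assumption gives
$\|\xi(v)^p\|_{L^2}/p!\leq\binom{2p}{p}^{1/2}\mf m^p\leq(2\mf m)^p$. For
$t\leq1/(4\mf m)$, summing the exponential series yields
\[\|\ee^{-t\xi(v)}\|_{L^2}\leq2\qquad\text{and}\qquad
\|\ee^{-t\xi(v)}-1+t\xi(v)\|_{L^2}\leq8\mf m^2t^2.\]
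Let $Y_t:=t\sum_va_t(v)\xi(v)$, a series that converges absolutely in $L^2$ and almost
surely. Multiplying the last two bounds by $a_t(v)$ and summing over $v$, we get
\begin{equation}
\label{Equation: S}
\|S_t\|_{L^2}\leq2\Theta_t\qquad\text{and}\qquad
\|S_t-\Theta_t+Y_t\|_{L^2}\leq8\mf m^2t^2\Theta_t.
\end{equation}
Together with Lemma \ref{Lemma: Comparison}, this shows that
\[\big\|\Tr[K_t]-\Theta_t+Y_t\big\|_{L^2}
\leq\big(\mf q^2\ee^{\mf qt}+8\mf m^2\big)\,t^2\Theta_t.\]
The right-hand side tends to zero by \eqref{Equation: Theta}, because $\al\geq d/2$ in
every case of \eqref{Equation: Exponent}. It remains to show that $\mbf E[Y_t^2]\to0$.

\subsection{Step 3. The Linear Term}

By \eqref{Equation: Decay},
\[\mbf E[Y_t^2]\leq\mf C\,t^2\Theta_tM_t,\qquad\text{where}\quad
M_t:=\sup_{u\in\ms V}\sum_{v\in\ms V}a_t(v)\big(\msf d(u,v)+1\big)^{-\be}.\]
Let $t\leq1$ and $r:=t^{-1/\al}$, so that $a_t\leq\ee^b$ and $\Theta_t=o(r^d)$. Split the
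sum according to whether $k:=\msf d(u,v)+1$ is at most $r$. By
\eqref{Equation: Spheres}, as $r\to\infty$,
\[M_t\leq\mf c\,\ee^b\sum_{1\leq k\leq r}k^{d-1-\be}+r^{-\be}\Theta_t
=\begin{cases}
O(1)&\text{if }\be>d,\\
O(\log r)&\text{if }\be=d,\\
O(r^{d-\be})&\text{if }0\leq\be<d.
\end{cases}\]
Since $t^2\Theta_t=o(r^{d-2\al})$, the product $t^2\Theta_tM_t$ tends to zero in each
case of \eqref{Equation: Exponent}. This proves Theorem \ref{Theorem: Upper}.\qed

\section{Spectral Mapping and Multiplicity}
\label{Section: Multiplicity}

The next lemma expresses the trace as a linear statistic of the eigenvalues, with no
self-adjointness assumption.

\begin{lemma}
\label{Lemma: Trace}
Let $G$ have compact resolvent, and let $-G$ generate a strongly continuous semigroup
such that $T_t$ is trace class for $t>0$. Then
\[\Tr[T_t]=\sum_{\la\in\si(G)}m_a(\la,G)\,\ee^{-t\la},\qquad t>0,\]
and the series converges absolutely.
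\end{lemma}

\begin{proof}
By Lidskii's theorem, it is enough to show that for $\mu\neq0$,
\begin{equation}
\label{Equation: Eigenspaces}
F_\mu(T_t)=\bigoplus_{\la:\ \ee^{-t\la}=\mu}F_\la(G).
\end{equation}
Each of the spaces $F_\mu(T_t)$ and $F_\la(G)$ is finite-dimensional by the
Riesz-Schauder theorem.

On $F_\la(G)$ we have $G=\la+J$ with $J$ nilpotent. Solutions of $f'=-Gf$ are unique, so
$T_t=\ee^{-t\la}\ee^{-tJ}$ on this space. As $\ee^{-tJ}-I$ is nilpotent,
\begin{equation}
\label{Equation: Inclusion}
F_\la(G)\subset F_{\ee^{-t\la}}(T_t).
\end{equation}

Conversely, let $F:=F_\mu(T_t)$, and fix a resolvent $R:=(G-z)^{-1}$. Since $R$ commutes
with $T_t$, it maps $F$ into $F$. Since $R$ is injective and $\dim F<\infty$, in fact
$RF=F$. Hence $F\subset\dom(G)$ and $GF=(I+zR)F\subset F$. The Jordan decomposition of
$G|_F$ now reads $F=\bigoplus_\la\big(F\cap F_\la(G)\big)$. By
\eqref{Equation: Inclusion}, a summand can be nonzero only if $\ee^{-t\la}=\mu$. This
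proves \eqref{Equation: Eigenspaces}.
\end{proof}

\section{Proof of Theorem \ref{Theorem: Rigidity}}
\label{Section: Rigidity}

By \eqref{Equation: S}, almost surely $S_{1/n}<\infty$ for every integer $n\geq4\mf m$.
On this event, $q(v)+W(v)\to\infty$ as $\msf d(0,v)\to\infty$, and $S_t<\infty$ for all
$t>0$. In Steps 1 and 2 we fix a realization of $\xi$ in this event.

\subsection{Step 1. Trace Class}

Moving a distance $n$ takes at least $n$ jumps. So for $s\leq t$ and $w\in\ms V$,
\eqref{Equation: Spheres} and \eqref{Equation: Jumps} give
\[\sum_{u\in\ms V}\Pi_s(u,w)\leq\sum_{n\geq0}\mf c\,(n+1)^{d-1}\frac{(\mf qt)^n}{n!}
=:C_t<\infty.\]
Summing \eqref{Equation: Jensen} over both $u$ and $v$, we obtain
\[\sum_{u,v\in\ms V}K_t(u,v)\leq C_t\sum_{w\in\ms V}\ee^{-tW(w)}
\leq C_t\,\ee^{\mf qt}S_t<\infty.\]
A matrix with absolutely summable entries is a sum of rank-one operators that converges
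in trace norm. Thus $K_t$ is trace class, and its operator trace is the sum in
\eqref{Equation: Kernel}.

\subsection{Step 2. Semigroup and Generator}

On $\ell^2(\ms V\setminus\ms Z)$, let $D$ be multiplication by $q+W$, on its maximal
domain. As $q+W\to\infty$, this operator is self-adjoint, is bounded below, and has
compact resolvent. Let $A(u,v):=q(u)\Pi(u,v)$ for $u,v\notin\ms Z$. The row and column
sums of $A$ are at most $\mf q$ times the maximal degree of $\ms G$, so $A$ is bounded by
Schur's test. Let $(T_t)$ be the semigroup generated by $A-D$, as in (c) of Section
\ref{Section: Definitions}.

Let $K^{(n)}_t(u,v)$ be the expectation in \eqref{Equation: Kernel} restricted to
$\{N_t=n\}$. Then $K_t^{(0)}=\ee^{-tD}$, and conditioning on the time and destination of
the first jump gives
\[K^{(n+1)}_t(u,v)=\int_0^t\ee^{-s(q(u)+W(u))}
\sum_{w\notin\ms Z}q(u)\Pi(u,w)\,K^{(n)}_{t-s}(w,v)\dd s.\]
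This is the recursion \eqref{Equation: Dyson}, so $K^{(n)}_t=T^{(n)}_t$ for all $n$.
Since $N_t<\infty$ almost surely, summing over $n$ gives $K_t=T_t$. With Step 1, this
proves (1)--(3), where
\[H=D-A,\qquad\dom(H)=\dom(D),\qquad\om:=\min\big\{0,\ \inf(q+W)-\|A\|_\op\big\}.\]

The bound $\|K_t\|_\op\leq\ee^{-\om t}$ places $\si(H)$ in $\{\Re z\geq\om\}$. For real
$z<\om$, the operator
\[(H-z)^{-1}=(D-z)^{-1}\big(I+A(H-z)^{-1}\big)\]
is compact, so (4) follows from the Riesz-Schauder theorem.

\subsection{Step 3. Rigidity}

By Theorem \ref{Theorem: Upper}, there is a deterministic sequence $t_n\to0$ along which
$\Tr[K_{t_n}]-\Theta_{t_n}\to0$ almost surely. By Steps 1 and 2, Lemma
\ref{Lemma: Trace} almost surely applies to $H$. For every admissible $B$, it gives
\[\Theta_{t_n}-\int_{\mbb C\setminus B}\ee^{-t_nz}\dd\mc X_H(z)
=\big(\Theta_{t_n}-\Tr[K_{t_n}]\big)+\int_B\ee^{-t_nz}\dd\mc X_H(z).\]
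The lemma also gives $\int\ee^{-\Re z}\dd\mc X_H(z)<\infty$, so $\mc X_H(B)<\infty$. The
integral over $B$ is therefore a finite sum, and it converges to $\mc X_H(B)$. This
proves \eqref{Equation: Recovery}. The expression inside that limit is a measurable
function of the restriction of $\mc X_H$ to $\mbb C\setminus B$, so $\mc X_H$ is number
rigid.\qed

\begin{remark}
That $\mc X_H$ depends measurably on $\xi$ can be seen as follows. Fix a negative integer
$z$. On $\{\om>z\}$, the compact operator $R=(H-z)^{-1}$ has the measurable entries
$\int_0^\infty\ee^{tz}K_t(u,v)\dd t$ and is the norm limit of its finite truncations, so
it is measurable for the norm topology. The nonzero eigenvalues $\mu$ of $R$, counted
with multiplicity, vary continuously with $R$ \cite[Section IV.3.5]{Kato}, and the points
of $\mc X_H$ are the numbers $z+1/\mu$.
\end{remark}

\end{document}
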